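\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bp}{{\bf p}}
\newcommand{\sv}{f_{1T}^{\perp}}
\newcommand{\svm}{f_{1T}^{\perp(1)}}

\begin{document}

\centerline{\Large \bf Sharp Bounds on Sivers Asymmetries}
\vspace{2mm}
\centerline{\Large \bf from Final-State Interactions to All Orders}

\vspace{12mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\vspace{5mm}

\noindent
We determine the largest Sivers asymmetry that eikonal gluon exchange, summed to all orders,
can generate from a quark-diquark wavefunction. For any wavefunction and any fragmentation
function, the asymmetry integrated over transverse momentum obeys
$|A|\le 2\sqrt{W(1-W)}\,\sin\theta$. Here $W$ is the probability of positive orbital angular
momentum, $\theta=2\arg[\Gamma(1+i\eta/2)/\Gamma(1/2+i\eta/2)]$ and $\eta=C_F\alpha_s$. The first
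moment of the Sivers function obeys $2M|\svm|\le\eta\,\langle k_\perp^2\rangle^{1/2}f_1$.
Both bounds are optimal, and we extend them to three-quark states, massive gluons and running
couplings. For $\alpha_s=0.3$ they are about twice as strong as positivity. We also obtain the
all-orders Sivers function for a general nucleon-quark-diquark form factor, in closed form for
the dipole and Gaussian cases, which removes the violation of unitarity found with one-gluon
exchange. An asymmetry of the observed size sets a lower limit on $W$, but is compatible with
zero net orbital angular momentum.

\newpage

\section{Introduction}

The Sivers function $\sv$~\cite{Sivers} correlates the transverse momentum of a quark with the
transverse spin of the nucleon. It is nonzero because the struck quark rescatters off the
spectators~\cite{BHS}, an effect described by the gauge link in the quark
distribution~\cite{Collins,BJY}. The resulting asymmetry in semi-inclusive deep-inelastic
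scattering (SIDIS) has been measured both without~\cite{HERMES} and with~\cite{COMPASS} a
transverse-momentum weight.

Ellis, Hwang and Kotzinian~\cite{EHK} derived a formula for the Sivers function produced by a
one-gluon final-state interaction (FSI) in diquark models with a general form factor. They
evaluated it for dipole and Gaussian form factors, and read the agreement with HERMES as evidence
for net quark orbital angular momentum. Their analysis leaves three questions open. The
calculated analyzing power exceeds unity at large transverse momentum, and a higher-order
calculation is needed to cure this. The dependence on the wavefunction is tested with only two
examples. Finally, the amount of orbital angular momentum required by a given asymmetry is not
determined.

One-gluon exchange has also been applied to other diquark models~\cite{BCR} and to three-quark
wavefunctions~\cite{PY}, and has been absorbed into a phase of the wavefunction~\cite{BPXY}.
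Violations of positivity still arise, and have recently been treated by modifying the gluon
propagator~\cite{CDBR}. Gamberg and Schlegel~\cite{GS} summed multiple exchanges to obtain
first moments, and the related twist-three correlators have been calculated with a dynamical
gluon~\cite{BLFQ}. The predictions of these studies depend on a choice of wavefunction. The
general constraints known to us are the positivity bound $k|\sv|\le Mf_1$~\cite{BBHM} and a
variant derived from hadronic collisions~\cite{KS}. Neither involves the strength of the FSI,
although $\sv$ vanishes without it. Burkardt and Schnell~\cite{BS} bounded the probability of
orbital angular momentum from below, using the anomalous magnetic moment and the transverse size
of the nucleon.

In this paper we answer the three questions for eikonal rescattering. We start from the known
fact that this is a Coulomb phase in transverse position space~\cite{Burkardt,RS}. We first
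extend the formula of~\cite{EHK} to all orders. We then derive our main result, the bound
(\ref{main}) on the unweighted asymmetry, which holds for all wavefunctions and fragmentation
functions and is optimal for a diquark spectator. A second optimal bound, (\ref{mom}), holds for
the weighted asymmetry, and is saturated by a dipole form factor. To our knowledge these bounds
are new. Like the calculation of~\cite{EHK}, they refer to the leading-order parton model and do
not include gluon radiation or gluon self-interactions.

\section{Basic Formulae}

\subsection{Definitions of the Asymmetries}

We take the nucleon, of mass $M$, to move along the $+z$ axis with its spin at azimuth $\phi_S$.
The density of quarks with momentum fraction $x$ and transverse momentum
$\bk=k(\cos\phi,\sin\phi)$ is
\begin{equation}
f_1(x,k)+{k\over M}\,\sv(x,k)\sin(\phi-\phi_S)\ ,
\label{density}
\end{equation}
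and $f_1(x)=\int d^2\bk\,f_1(x,k)$. The quark fragments into a hadron with transverse momentum
${\bf P}_T=z\bk+\bp$ and azimuth $\phi_h$. We allow $\bp$ to have any normalized probability
distribution $D(z,\bp^2)$. For a single flavor, the asymmetry $A_{UT}^{\sin(\phi_h-\phi_S)}$
integrated over all $P_T$ is
\begin{equation}
A=-{1\over f_1(x)}\int d^2\bk\ w(k)\,{k\over M}\,\sv(x,k)\ ,\qquad
w(k)\,e^{i\phi}\equiv\int d^2\bp\ D(z,\bp^2)\,e^{i\phi_h}\ .
\label{defA}
\end{equation}
The minus sign appears because experimental azimuths are measured about the photon direction.
The function $w$ is real, $|w|\le1$, and $w\to1$ as $k\to\infty$. The asymmetry weighted with
$P_T/zM$ is
\begin{equation}
A^w=-{2\svm(x)\over f_1(x)}\ ,\qquad \svm(x)=\int d^2\bk\,{k^2\over2M^2}\,\sv(x,k)\ .
\label{defAw}
\end{equation}
The measured asymmetries are averages of (\ref{defA}) and (\ref{defAw}) over flavors and
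kinematic bins, weighted by the unpolarized cross section.

\subsection{Wavefunctions and the Final-State Interaction}

Let $\Psi_\pm$ be the light-cone wavefunctions for nucleon helicity $\pm{1\over2}$, at fixed $x$
and flavor of the struck quark and normalized to unity. We denote the transverse position of the
struck quark by $\bb$ and those of the spectators by $\bb_j$, all measured from one of the
spectators. Then $\bk=-i\nabla_{\bb}$ at fixed $\bb_j$. Inner products include all helicities and
spectator variables.

The total orbital angular momentum $L$ along the $z$ axis is the nucleon helicity minus the sum
of the parton helicities. We write $W_L$ for its probability distribution in $\Psi_+$, and define
\begin{equation}
W=\sum_{L\ge1}W_L\ ,\qquad \langle k_\perp^2\rangle=\langle\Psi_+|\bk^2|\Psi_+\rangle\ .
\end{equation}
Besides rotational invariance, we use only two standard symmetries (see, e.g.,~\cite{JMY}). By
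parity, the probability of $L$ in $\Psi_-$ is $W_{-L}$, and $\langle k_\perp^2\rangle$ is the same
in both states. By time reversal, the wavefunctions are real apart from factors $k^1\pm ik^2$ of
the parton momenta. That is,
\begin{equation}
{\cal T}\Psi_\pm=\Psi_\pm\ ,
\label{T}
\end{equation}
where the antiunitary operator ${\cal T}$ conjugates the wavefunction and reverses the second
component of every transverse momentum. In position space it is a complex conjugation combined
with a reflection.

These wavefunctions refer to light-cone gauge with antisymmetric boundary conditions, in which
the whole FSI comes from the transverse link at $x^-=\infty$~\cite{BJY,BPXY}. In an Abelian
theory, ${\bf A}_\perp(\infty)-{\bf A}_\perp(-\infty)$ is exactly the two-dimensional Coulomb
field of the parton charges $e_j$~\cite{Burkardt}. The field at $x^-=\infty$ is half of this, and
so derives from the potential $\sum_j(e_j/4\pi)\ln|\bb-\bb_j|$. Up to a constant phase, the link
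therefore multiplies the wavefunction by
\begin{equation}
U=\prod_j|\bb-\bb_j|^{-i\eta_j}\ ,\qquad \eta_j=-{e_1e_j\over4\pi}\ ,
\label{U}
\end{equation}
where $e_1$ is the charge of the struck quark and $\eta_j>0$ means attraction.

For a diquark there is a single factor, with $\eta=C_F\alpha_s$ as in~\cite{BHS,EHK}. A
color-singlet three-quark state is an eigenstate of each color operator $T_1\cdot T_j$, with
eigenvalue $-2/3$, so ladder exchanges give two factors with $\eta_j=C_F\alpha_s/2$. The
exponentiation of such ladders in QCD is discussed in~\cite{RS}. We take (\ref{U}) as the
definition of the FSI, and make no further approximation.

The transversely polarized state is $(\Psi_++e^{i\phi_S}\Psi_-)/\sqrt2$. Acting on it with $U$
and comparing the momentum density with (\ref{density}), we find
\begin{align}
A&=-{\rm Im}\,\langle\Psi_+|U^\dagger\bar E\,U|\Psi_-\rangle\ ,\qquad
\bar E=w(k)E\ ,\quad E=e^{i\phi}\ ,
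\label{Aop}\\
{2M\svm\over f_1}&={\rm Im}\,\langle\Psi_+|U^\dagger(k^1+ik^2)\,U|\Psi_-\rangle\ .
\label{Mop}
\end{align}
The operator $E$ is unitary, and both $E$ and $\bar E$ raise $L$ by one unit.

\subsection{The Sivers Function in Diquark Models to All Orders}

For a scalar diquark, the most general wavefunctions in the basis of quark helicities
$(+{1\over2},-{1\over2})$ are
\begin{equation}
\Psi_+=\big(\psi_0,\ -\psi_1e^{i\phi}\big)\ ,\qquad \Psi_-=\big(\psi_1e^{-i\phi},\ \psi_0\big)\ ,
\label{scalar}
\end{equation}
with real $\psi_0(k)$ and $\psi_1(k)$. The phase $U=b^{-i\eta}$ turns these into complex functions
$F_0(k)$ and $F_1(k)$. In this Subsection we absorb $f_1(x)$ into their normalization, so that
\begin{equation}
f_1(x,k)=|F_0|^2+|F_1|^2\ ,\qquad {k\over M}\sv(x,k)=2a\,{\rm Im}\,(F_0^*F_1)\ ,
\label{F}
\end{equation}
with $a=1$. Since $U$ does not act on helicities, the axial-vector diquark of~\cite{EHK} gives
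the same expressions with its spin factor $a=-1/3$ unchanged. It follows from (\ref{F}) that
$k|\sv|\le Mf_1$ at every $k$.

A vertex form factor corresponds to $\psi_0=\mu\varphi(k)$ and $\psi_1=k\varphi(k)$, where
$\mu=xM+m$ and $m$ is the quark mass. Let $\tilde\varphi(b)=\int k\,dk\,J_0(kb)\varphi(k)$. Then
$F_0=\mu G$, where
\begin{equation}
G(k)=\int_0^\infty b\,db\ J_0(kb)\,b^{-i\eta}\,\tilde\varphi(b)\ .
\label{G}
\end{equation}
The order-one Hankel transform of $k\varphi$ is $-\tilde\varphi\,'$. We write
$b^{-i\eta}\tilde\varphi\,'=(b^{-i\eta}\tilde\varphi)'+i\eta\,b^{-1-i\eta}\tilde\varphi$, integrate
the first term by parts, and use $J_1(kb)=(b/k)\int_0^kl\,dl\,J_0(lb)$ in the second. This gives
\begin{equation}
F_1=-\int_0^\infty b\,db\ J_1(kb)\,b^{-i\eta}\tilde\varphi\,'
=kG\Big(1-{i\eta\over2}R\Big)\ ,\qquad
R\,G={1\over k^2}\int_0^{k^2}d(l^2)\,G(l)\ .
\label{R}
\end{equation}
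Hence, to all orders in $\eta$,
\begin{equation}
f_1=|G|^2\Big(\mu^2+k^2\Big|1-{i\eta\over2}R\Big|^2\Big)\ ,\qquad
\sv=-a\,\eta\,M\mu\,|G|^2\,{\rm Re}\,R\ .
\label{allorders}
\end{equation}
At lowest order $G=\varphi$, and (\ref{R}) becomes the general one-gluon formula of~\cite{EHK}.
This checks the sign and normalization of (\ref{U}).

For the Gaussian $\varphi=e^{-\beta k^2}$, (\ref{G}) is a standard integral. With $\nu=i\eta/2$,
\begin{equation}
\left\{\begin{matrix}G\\ RG\end{matrix}\right\}
=(4\beta)^{-\nu}\,\Gamma(1-\nu)
\left\{\begin{matrix}{}_1F_1(1-\nu;1;-\beta k^2)\\ {}_1F_1(1-\nu;2;-\beta k^2)\end{matrix}\right\}.
\label{gauss}
\end{equation}
The dipole $\varphi=(k^2+B)^{-2}=\int_0^\infty\beta\,d\beta\,e^{-\beta(k^2+B)}$ is a superposition
of Gaussians, so
\begin{equation}
\left\{\begin{matrix}G\\ RG\end{matrix}\right\}
={(B/4)^{\nu}\over B^2}\,\Gamma(1-\nu)\Gamma(2-\nu)
\left\{\begin{matrix}{}_2F_1(1-\nu,2-\nu;1;-k^2/B)\\ {}_2F_1(1-\nu,2-\nu;2;-k^2/B)\end{matrix}\right\}.
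\label{dipole}
\end{equation}
In the notation of~\cite{EHK}, $1/\beta=2\Lambda_1^2(1-x)$ and
$B=(1-x)\Lambda^2+xM_R^2-x(1-x)M^2$, where $M_R$ is the diquark mass.

These expressions show why one-gluon exchange fails at large $k$. Rescattering gives $G$ a tail of
modulus proportional to $\eta/k^2$, which eventually dominates $\varphi$, and whose square is
missing from the lowest-order $f_1$. For the Gaussian, the asymptotic form of ${}_1F_1$ gives
$F_1/F_0\to(1-\nu)/(\mu\beta k)$. The analyzing power $k|\sv|/Mf_1$ thus falls as
$|a|\eta/(\mu\beta k)$, whereas its one-gluon approximation grows as $e^{\beta k^2}/k^3$.

\section{Unweighted Asymmetry}

\subsection{Calculations}

We return to arbitrary wavefunctions with any number of spectators, and show that
\begin{equation}
\boxed{\ |A|\le2\sqrt{W(1-W)}\ \sin\Theta\ ,\qquad
\Theta=\min\Big\{{\pi\over2},\ \sum_j\theta(|\eta_j|)\Big\}\ ,\ }
\label{main}
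\end{equation}
where
\begin{equation}
\theta(\eta)=2\arg{\Gamma(1+i\eta/2)\over\Gamma(1/2+i\eta/2)}
=2\sum_{n=1}^\infty(-1)^{n-1}\arctan{\eta\over n}
=(2\ln2)\,\eta-{\zeta(3)\over2}\eta^3+\dots
\label{theta}
\end{equation}
increases from $0$ to $\pi/2$ as $\eta$ goes from $0$ to $\infty$.

We first use time reversal. We have ${\cal T}\bar E{\cal T}=\bar E$, and
${\cal T}U{\cal T}=U^\dagger$ because $U$ depends only on distances. By (\ref{T}), the complex
conjugate of the matrix element in (\ref{Aop}) is obtained by exchanging $U$ and $U^\dagger$.
Therefore
\begin{equation}
A={i\over2}\langle\Psi_+|X|\Psi_-\rangle\ ,\qquad
X=U^\dagger\bar EU-U\bar EU^\dagger=U\big(V^\dagger\bar EV-\bar E\big)U^\dagger\ ,
\label{X}
\end{equation}
where $V=U^2$. Since $X$ raises $L$ by one unit, it connects the component $L-1$ of $\Psi_-$,
whose probability is $W_{1-L}$, to the component $L$ of $\Psi_+$. Pairing the partial waves as
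in~\cite{BS}, we obtain
\begin{equation}
|A|\le{\|X\|\over2}\sum_L\sqrt{W_LW_{1-L}}=\|X\|\sum_{L\ge1}\sqrt{W_LW_{1-L}}
\le\|X\|\sqrt{W(1-W)}\ ,
\label{CS}
\end{equation}
where $\|X\|$ is the operator norm and the last step is the Cauchy-Schwarz inequality.

Next we remove the fragmentation. By (\ref{defA}), $\bar E$ is an average of copies of $E$
translated in momentum:
\begin{equation}
\bar E=\int d^2\bp\ D(z,\bp^2)\ e^{-i\bp\cdot\bb/z}\,E\ e^{i\bp\cdot\bb/z}\ .
\end{equation}
The translations are unitary and commute with $V$, and $D$ is a probability distribution, so
\begin{equation}
\|X\|\le\|V^\dagger EV-E\|\ .
\label{frag}
\end{equation}

For one spectator the right-hand side can be calculated exactly. The operator $E$ is scale
invariant and $V$ is a pure power, so $E^\dagger V^\dagger EV$ is diagonalized by a Mellin
transform. The result, derived in Appendix A, is
\begin{equation}
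\|V_j^\dagger EV_j-E\|=2\sin\theta(|\eta_j|)\ ,\qquad V_j=|\bb-\bb_j|^{-2i\eta_j}\ .
\label{norm}
\end{equation}
The position $\bb_j$ is immaterial, since $E$ commutes with translations of $\bb$.

To combine several spectators, we define $d(Y,Z)=2\arcsin(\|Y-Z\|/2)$ for unitary $Y$ and $Z$.
This is the supremum, over unit vectors $u$, of the angle
$\arccos{\rm Re}\langle Yu|Zu\rangle$. It therefore obeys the triangle inequality, is invariant
under unitary conjugation, and never exceeds $\pi$. Inserting the factors of $V=\prod_jV_j$ one at
a time gives
\begin{equation}
d(V^\dagger EV,E)\le\sum_jd(V_j^\dagger EV_j,E)=2\sum_j\theta(|\eta_j|)\ .
\label{triangle}
\end{equation}
Thus $\|X\|\le2\sin\Theta$, and (\ref{CS}) gives (\ref{main}). Since $\sqrt{W(1-W)}$ is concave,
(\ref{main}) also holds after averaging over flavors, $x$ and $z$, with $W$ replaced by its
average.

For a diquark, (\ref{main}) cannot be improved for any $W$, $\eta$ or $D$. To see this, we take
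$\psi_0=\sqrt{1-W}\,h$ and $\psi_1=\sqrt W\,h$ in (\ref{scalar}), with a real normalized function
$h(k)=\int ds\,\hat h(s)\,k^{-1-is}/2\pi$. Equation (\ref{Uk}) of the Appendix gives
\begin{equation}
\int d^2\bk\ F_0^*F_1=\sqrt{W(1-W)}\int ds\ |\hat h(s)|^2\ e^{i[\theta(s-\eta)-\theta(s)]}\ .
\label{sharp}
\end{equation}
Choose $h\propto1/k$ for $k_0<k<k_1$, and $h=0$ elsewhere. As $k_1/k_0\to\infty$ we have
$|\hat h|^2\to\delta(s)$, and since $\theta$ is odd the last integral tends to
$e^{-i\theta(\eta)}$. At fixed $k_1/k_0$, increasing $k_0$ only rescales $F_0$ and $F_1$ and
multiplies them by a common phase. By dominated convergence, $w$ may then be replaced by $1$ in
$A=-2\int d^2\bk\,w\,{\rm Im}(F_0^*F_1)$ as $k_0\to\infty$. Hence $A$ comes arbitrarily close to
$2\sqrt{W(1-W)}\sin\theta(\eta)$.

The bound changes little if the gluon is screened or the coupling runs. Suppose that the
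propagator is replaced by a dispersive form of the type used in~\cite{DMW},
\begin{equation}
{1\over{\bf q}^2}\ \to\ \int_0^\infty d\lambda^2\,{\sigma(\lambda^2)\over({\bf q}^2+\lambda^2)^2}\ ,
\qquad -1\le\sigma\le1\ .
\label{disp}
\end{equation}
This includes a gluon of any mass, for which $\sigma$ is a step function. It also includes any
running coupling whose dispersive effective coupling is bounded in modulus by $\alpha_s$. We show
in Appendix B that (\ref{main}) then holds with $\theta(|\eta_j|)$ replaced by $(2\ln2)|\eta_j|$.
It also holds for the one-gluon term alone, with $\sin\Theta$ replaced by $(2\ln2)\sum_j|\eta_j|$.

\subsection{Comparisons with Models and Data}

For the value $\alpha_s=0.3$ used in~\cite{EHK}, we have $C_F\alpha_s=0.4$ and
\begin{equation}
\sin\Theta=\begin{cases}0.497&\mbox{for a diquark spectator,}\\
0.519&\mbox{for a three-quark state,}\\
0.527&\mbox{for either, with any propagator (\ref{disp}).}\end{cases}
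\end{equation}
Positivity alone allows $|A|=1$, so about half of the range that it permits cannot be reached
with any wavefunction.

Common form factors are not far from the limit. At first order and before fragmentation,
(\ref{allorders}) gives for a scalar diquark
\begin{equation}
{A\over2\sqrt{W(1-W)}}=\eta\ {\int_0^\infty dk\,\varphi(k)\int_0^kl\,dl\,\varphi(l)\over
\big[\int k\,dk\,\varphi^2\int k^3dk\,\varphi^2\big]^{1/2}}\ .
\end{equation}
The coefficient of $\eta$ is $3\sqrt2\,\pi/16=0.83$ for the dipole and
$\sqrt\pi(\sqrt2-1)=0.73$ for the Gaussian, whatever their widths. The supremum over all
wavefunctions is $2\ln2=1.39$.

Inverting (\ref{main}) turns a measured asymmetry into a limit on orbital angular momentum:
\begin{equation}
W\ge{1\over2}\left(1-\sqrt{1-{A^2\over\sin^2\Theta}}\,\right)\ge{A^2\over4\sin^2\Theta}\ .
\label{Wmin}
\end{equation}
No extraction of the Sivers function and no transverse width is needed. At $\alpha_s=0.3$ this is
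about four times the limit $A^2/4$ that follows from the unitarity of $U$ alone. As an
illustration, we take the average HERMES $\pi^+$ asymmetry $A=0.034\pm0.008$~\cite{HERMES}, and
ignore sea quarks and the $P_T$ acceptance. The central value gives $W\ge0.1\%$ for a three-quark
state, while $A=0.1$ would give $W\ge0.9\%$. These limits are below the few percent estimated
in~\cite{BS} with model inputs and a different definition of the orbital angular momentum.
However, (\ref{Wmin}) is optimal for a diquark, so no more can be deduced there from $A$ alone.

We can also decide when the net orbital angular momentum must be nonzero. Consider a diquark of
spin at most one and wavefunctions with $|L|\le1$, as in~\cite{EHK}. Then (\ref{CS}) gives
$|A|\le2\sqrt{W_0W_1}\sin\theta(\eta)$, and so
\begin{equation}
\langle L\rangle=W_0+2W_1-1\ge2\sqrt{2W_0W_1}-1\ge{\sqrt2\,|A|\over\sin\theta(\eta)}-1\ .
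\end{equation}
Thus $\langle L\rangle>0$ whenever $|A|>\sin\theta(\eta)/\sqrt2$, which is $0.35$ at
$\alpha_s=0.3$.

Every smaller asymmetry is compatible with $\langle L\rangle=0$. Let the components with diquark
helicity zero have the form (\ref{scalar}), with $W_0=1/2$ and $W_1=1/4$. Put the remaining
quarter of $\Psi_+$ in the state with quark helicity $+{1\over2}$, diquark helicity $+1$ and
$L=-1$. Its mirror image in $\Psi_-$ has diquark helicity $-1$, so it does not contribute to $A$.
The construction following (\ref{sharp}) brings $A$ arbitrarily close to
$\sin\theta(\eta)/\sqrt2$. Deforming $\psi_1$ into $-\psi_1$ at fixed norm gives all smaller
values of either sign. The size of the observed asymmetry therefore does not imply net orbital
angular momentum. A similar caution about the magnetic moment was expressed in~\cite{BS}.

\section{Weighted Asymmetry}

\subsection{Calculations}

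We now show that every wavefunction with finite $\langle k_\perp^2\rangle$ satisfies
\begin{equation}
\boxed{\ |\svm(x)|\le{\langle k_\perp^2\rangle^{1/2}\over2M}\ f_1(x)\ \sum_j|\eta_j|\ .\ }
\label{mom}
\end{equation}
Here $\sum_j|\eta_j|=C_F\alpha_s$ for both diquark and three-quark states, and
$\langle k_\perp^2\rangle$ is the intrinsic value at the given $x$, before the FSI.

In (\ref{Mop}) we use $U^\dagger\bk\,U=\bk-\sum_j\eta_j(\bb-\bb_j)/|\bb-\bb_j|^2$. The matrix
element of $k^1+ik^2$ is real by (\ref{T}), so\footnote{To justify this at $\bb=\bb_j$, replace
$|\bb-\bb_j|^2$ by $|\bb-\bb_j|^2+\delta^2$. The gradient of $U\Psi_\pm$ is bounded in $L^2+L^p$
for each $1<p<2$, uniformly in $\delta$. Hence $U\Psi_\pm$ is bounded in the Sobolev spaces $H^s$
with $s<1$, and converges in $H^{1/2}$ as $\delta\to0$, so (\ref{Mop}) converges. The right-hand
side of (\ref{kick}) converges because $\langle1/|\bb-\bb_j|\rangle$ is finite.}
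\begin{equation}
{2M\svm\over f_1}=-\sum_j\eta_j\ {\rm Im}\,\langle\Psi_+|\,{1\over\xi_j}\,|\Psi_-\rangle\ ,\qquad
\xi_j=(b^1-b_j^1)-i(b^2-b_j^2)\ .
\label{kick}
\end{equation}
The first moment is thus given exactly by one-gluon exchange, as found in~\cite{Burkardt}. It
remains to bound the matrix element. We may set $\bb_j=0$ by a translation, and choose units in
which $\langle k_\perp^2\rangle=1$.

In momentum space, $1/\xi$ is a convolution with $-i/[2\pi(q^1-iq^2)]$, where
${\bf q}=\bk-{\bf l}$. We expand this kernel as a geometric series in $l/k$ for $l<k$, and in
$k/l$ for $l>k$. For $n\ge0$, it maps the partial wave $v(l)e^{in\phi}$ to
\begin{equation}
-{i\over k}\,e^{i(n+1)\phi}\int_0^kl\,dl\,\Big({l\over k}\Big)^nv(l)\ ,
\end{equation}
and it maps the wave $-n-1$ to the wave $-n$ with the transposed kernel, up to a sign. Since
$(l/k)^n\le1$, every partial wave is controlled by the form
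\begin{equation}
I(u,v)=\int_0^\infty dk\,|u(k)|\int_0^kl\,dl\,|v(l)|\ .
\end{equation}
The functions $v_0=(1+k^2)^{-2}$ and $u_0=kv_0$ satisfy
\begin{equation}
\int_0^kl\,dl\,v_0(l)={k\over2}(1+k^2)\,u_0(k)\ ,\qquad
\int_l^\infty dk\,u_0(k)={1\over2}(1+l^2)\,v_0(l)\ .
\end{equation}
The Cauchy-Schwarz inequality on the region $l<k$ then gives
\begin{align}
I(u,v)^2&\le\int_0^\infty dk\,{|u|^2\over u_0}\int_0^kl\,dl\,v_0\ \times\
\int_0^\infty l\,dl\,{|v|^2\over v_0}\int_l^\infty dk\,u_0\nonumber\\
&={1\over4}\int_0^\infty k\,dk\,(1+k^2)|u|^2\ \int_0^\infty l\,dl\,(1+l^2)|v|^2\ .
\label{hardy}
\end{align}
We sum over partial waves, helicities and spectator variables, and apply the Cauchy-Schwarz
inequality to this sum:
\begin{equation}
\Big|\langle\Psi_+|\,{1\over\xi_j}\,|\Psi_-\rangle\Big|\le
{1\over2}\langle\Psi_+|1+\bk^2|\Psi_+\rangle^{1/2}\,\langle\Psi_-|1+\bk^2|\Psi_-\rangle^{1/2}=1\ .
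\label{PS}
\end{equation}
Restoring the units in (\ref{kick}) gives (\ref{mom}). The inequality in (\ref{PS}) is
equivalent to the ground-state energy of a neutron in the field of a straight current, a problem
solved by Pron'ko and Stroganov~\cite{PronkoStroganov}.

Equation (\ref{mom}) also holds for the propagators (\ref{disp}). As shown in Appendix B, these
multiply $1/\xi$ by a function of $b$ of modulus at most one. The matrix element is then bounded
by that of $1/\xi$ with every position-space radial function replaced by its modulus. This
replacement preserves the norms and does not increase $\langle\bk^2\rangle$, so (\ref{PS})
applies.

\subsection{Comparisons with Models and Data}

Equality holds in (\ref{hardy}) for $u=u_0$ and $v=v_0$, which are the $P$ and $S$ waves of a
dipole form factor. For a scalar diquark with $\varphi=(k^2+B)^{-2}$, the lowest order of
(\ref{allorders}) gives the exact first moment:
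\begin{equation}
{2M\svm\over f_1}=-\eta\,{3\mu B\over2\mu^2+B}\ ,\qquad
\langle k_\perp^2\rangle={B(\mu^2+2B)\over2\mu^2+B}\ .
\end{equation}
The ratio of the two sides of (\ref{mom}) is therefore
\begin{equation}
{3\mu\sqrt B\over\sqrt{(2\mu^2+B)(\mu^2+2B)}}\ .
\label{ratio}
\end{equation}
This equals unity at $B=\mu^2$, which proves that (\ref{mom}) is optimal.

With the parameters of~\cite{EHK}, $m=0.36$ GeV, $M_R=0.6$ GeV and $\Lambda=0.65$ GeV, the ratio
(\ref{ratio}) is $0.96$ at $x=0.3$. At the same $\alpha_s$ and $\langle k_\perp^2\rangle$, no
diquark or three-quark wavefunction can give a value of $|\svm|/f_1$ more than $5\%$ above that
of their scalar diquark.

For the observable measured by COMPASS~\cite{COMPASS}, (\ref{mom}) reads
\begin{equation}
|A^w|\le C_F\alpha_s\,{\langle k_\perp^2\rangle^{1/2}\over M}\ .
\label{Aw}
\end{equation}
By concavity of the square root, $\langle k_\perp^2\rangle$ may be averaged over flavors and
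bins. With $\alpha_s=0.3$ and the commonly used width
$\langle k_\perp^2\rangle=0.25$ GeV$^2$~\cite{Anselmino}, the limit is $0.21$. Positivity gives
$|A^w|\le\langle k\rangle/M$, which is $0.47$ for a Gaussian of the same width. Conversely, a
measurement of $A^w$ gives the least value of $\alpha_s\langle k_\perp^2\rangle^{1/2}$ with which
any valence model of this kind could describe it.

\section{Conclusions}

We have studied the Sivers asymmetry generated by eikonal rescattering to all orders. The
one-gluon formula of~\cite{EHK} extends to (\ref{allorders}), which respects positivity for every
form factor without a cut in transverse momentum.

The size of the asymmetry is limited independently of the wavefunction. The unweighted asymmetry
is bounded by a factor fixed by the orbital angular momentum times a factor fixed by the
coupling. The weighted asymmetry is bounded by the coupling times the root-mean-square intrinsic
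momentum. Both bounds are optimal for a diquark spectator. For three-quark states we have not
shown that (\ref{main}) is optimal, but at $\alpha_s=0.3$ it exceeds the diquark value by less
than $5\%$. Whether comparable bounds hold in full QCD, with gluon radiation and scale evolution,
remains open.

Within this framework, a measured Sivers asymmetry requires components with positive orbital
angular momentum, with at least the probability (\ref{Wmin}). In diquark models with $|L|\le1$
and $\alpha_s=0.3$, it requires a nonzero net orbital angular momentum only above $|A|\simeq0.35$,
about ten times the average HERMES value for $\pi^+$ production.

\section*{Appendix: Action of the Final-State Interaction on the Azimuthal Phase}

\subsection*{A. Massless Gluon}

Here we derive (\ref{norm}). The functions $e_{m,s}=b^{-1+is}e^{im\phi_b}/2\pi$, with integer $m$
and real $s$, form a complete orthonormal set in the plane. By the standard integral for
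$\int_0^\infty db\,b^{is}J_n(kb)$, their Fourier transforms with the kernel
$e^{-i\bk\cdot\bb}/2\pi$ are
\begin{equation}
(-i)^{|m|}\,2^{is}\,e^{i\gamma_{|m|}(s)}\ {k^{-1-is}e^{im\phi}\over2\pi}\ ,\qquad
\gamma_n(s)=2\arg\Gamma\Big({n+1+is\over2}\Big)\ .
\label{FT}
\end{equation}
Multiplication by $U=b^{-i\eta}$ shifts $s$ to $s-\eta$. In momentum space it acts on the partial
wave $m$ as
\begin{equation}
k^{-1-is}\ \to\ 2^{-i\eta}\,e^{i[\gamma_{|m|}(s-\eta)-\gamma_{|m|}(s)]}\,k^{-1-i(s-\eta)}\ .
\label{Uk}
\end{equation}
Define $\theta_n=\gamma_{n+1}-\gamma_n$, so that $\theta_0$ is the function $\theta$ of
(\ref{theta}). From (\ref{FT}) we read off, for $n\ge0$,
\begin{equation}
E\,e_{n,s}=i\,e^{-i\theta_n(s)}\,e_{n+1,s}\ ,\qquad
E\,e_{-n-1,s}=-i\,e^{i\theta_n(s)}\,e_{-n,s}\ .
\end{equation}
Since $V=b^{-2i\eta}$ shifts $s$ by $-2\eta$, the operator $E^\dagger V^\dagger EV$ is diagonal.
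Its eigenvalues are $e^{\pm i\Delta_n(s)}$, where
\begin{equation}
\Delta_n(s)=\int_{s-2\eta}^{s}ds'\,\theta_n'(s')\ .
\label{Delta}
\end{equation}
We may take $\eta>0$, because $V\to V^\dagger$ leaves the norm in (\ref{norm}) unchanged.

The digamma function satisfies
$\psi({y+1\over2})-\psi({y\over2})=2\int_0^\infty d\tau\,e^{-y\tau}/(1+e^{-\tau})$. Taking the real
part at $y=n+1+is$ gives
\begin{equation}
\theta_n'(s)=\int_{-\infty}^\infty d\tau\ e^{is\tau}\,{e^{-(n+1/2)|\tau|}\over2\cosh(\tau/2)}
=\int_{-\infty}^\infty ds'\,{n+{1\over2}\over(n+{1\over2})^2+s'^2}\ {1\over\cosh\pi(s-s')}\ .
\label{conv}
\end{equation}
Thus $\theta_n'$ is positive and has total integral $\pi$, so $0<\Delta_n<\pi$.

The first form in (\ref{conv}) shows that, for $n\ge1$, $\theta_n'$ is the convolution of
$\theta_0'$ with a normalized Lorentzian of width $n$. Hence $\Delta_n(s)$ is an average of values
of $\Delta_0$, and cannot exceed its maximum.

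The second form shows that $\theta_0'$ is the convolution of two even positive functions that
decrease with $|s|$. Each is a positive superposition of centered boxes, and the convolution of
two such boxes is a centered trapezoid. So $\theta_0'$ is also even and decreases with $|s|$. The
integral $\Delta_0$ is then largest when its range is centered at the origin, where it equals
$2\theta(\eta)$. We conclude that
\begin{equation}
\|V^\dagger EV-E\|=\sup_{n,s}\,2\sin{\Delta_n(s)\over2}=2\sin\theta(\eta)\ .
\end{equation}

\subsection*{B. Gluon Mass and Running Coupling}

With the propagator (\ref{disp}), each factor $b^{-i\eta}$ in (\ref{U}) becomes
$e^{i\eta\chi(b)}$, where up to an additive constant
\begin{equation}
\chi(b)=-\int d\lambda^2\,\sigma(\lambda^2)\,{\partial K_0(\lambda b)\over\partial\lambda^2}\ .
\end{equation}
Since $\lambda K_1(\lambda b)$ decreases from $1/b$ to $0$ as $\lambda$ increases, we have
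$|\chi'(b)|\le1/b$, as used in Section 4.

We first restrict $\lambda$ to a compact interval not containing zero, so that $\chi$ is bounded.
Multiplication by $K_0(\lambda b)$ is a convolution with $1/[2\pi({\bf q}^2+\lambda^2)]$. In the
partial wave $m$, and with the measure $l\,dl$, its kernel is
\begin{equation}
{t^{|m|+1}\over kl\,(1-t^2)}\ ,\qquad t+{1\over t}={k^2+l^2+\lambda^2\over kl}\ ,\quad 0<t<1\ .
\end{equation}
The kernel of the commutator with $E$ is the difference between two adjacent waves, namely
$\pm t^{n+1}/[kl(1+t)]$ for some $n\ge0$. Its modulus decreases monotonically to zero as
$\lambda$ increases. Since $|\sigma|\le1$, the kernel of $[E,\chi]$ is bounded in modulus by the
value at $\lambda=0$, and hence by
\begin{equation}
N(k,l)={t_0\over kl\,(1+t_0)}\ ,\qquad t_0=\min\Big\{{k\over l},{l\over k}\Big\}\ .
\end{equation}
This kernel is positive and symmetric, and
\begin{equation}
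\int_0^\infty l\,dl\ N(k,l)\,{1\over l}={2\over k}\int_0^1{dt_0\over1+t_0}={2\ln2\over k}\ .
\end{equation}
The weighted Cauchy-Schwarz argument of (\ref{hardy}), now with $u_0=v_0=1/k$, gives
\begin{equation}
\|[E,\chi]\|\le2\ln2\ .
\label{comm}
\end{equation}
At first order $X=2i\sum_j\eta_j[\bar E,\chi(|\bb-\bb_j|)]$. Together with (\ref{CS}) and the
averaging argument that led to (\ref{frag}), this proves the one-gluon bound stated in Section 3.1.

To all orders, we split $V=e^{2i\eta\chi}$ into $r$ equal factors. By (\ref{comm}), conjugation by
one factor changes $E$ by at most $(4\ln2)|\eta|/r$ in norm. The triangle inequality, applied as in
(\ref{triangle}), gives
\begin{equation}
d(V^\dagger EV,E)\le\lim_{r\to\infty}2r\arcsin{(2\ln2)|\eta|\over r}=(4\ln2)|\eta|\ ,
\end{equation}
which replaces $2\theta(|\eta|)$. Finally, we subtract from $\chi$ its value at a fixed $b$ and
remove the restriction on $\lambda$. The phase $V$ converges pointwise, and therefore strongly as
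an operator, so the bound survives the limit.

\begin{thebibliography}{99}

\bibitem{Sivers} D.W. Sivers, Phys. Rev. D {\bf 41}, 83 (1990).

\bibitem{BHS} S.J. Brodsky, D.S. Hwang, and I. Schmidt, Phys. Lett. B {\bf 530}, 99 (2002).

\bibitem{Collins} J.C. Collins, Phys. Lett. B {\bf 536}, 43 (2002).

\bibitem{BJY} A.V. Belitsky, X. Ji, and F. Yuan, Nucl. Phys. B {\bf 656}, 165 (2003).

\bibitem{HERMES} A. Airapetian et al. [HERMES Collaboration], Phys. Rev. Lett. {\bf 94}, 012002
(2005).

\bibitem{COMPASS} M.G. Alexeev et al. [COMPASS Collaboration], arXiv:1809.02936.

\bibitem{EHK} J. Ellis, D.S. Hwang, and A. Kotzinian, arXiv:0808.1567.

\bibitem{BCR} A. Bacchetta, F. Conti, and M. Radici, arXiv:0807.0323.

\bibitem{PY} B. Pasquini and F. Yuan, arXiv:1001.5398.

\bibitem{BPXY} S.J. Brodsky, B. Pasquini, B.-W. Xiao, and F. Yuan, arXiv:1001.1163.

\bibitem{CDBR} D.-D. Cheng, M. Ding, D. Binosi, and C.D. Roberts, arXiv:2603.25941.

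\bibitem{GS} L. Gamberg and M. Schlegel, arXiv:0911.1964; arXiv:1012.3395. In the Abelian case
their rescattering factor is $(1+U^2)/2$ in our notation. It agrees with $U$ at first order, but
is not a pure phase.

\bibitem{BLFQ} Z. Zhu, J. Lan, C. Mondal, X. Zhao, and J.P. Vary [BLFQ Collaboration],
arXiv:2603.23138.

\bibitem{BBHM} A. Bacchetta, M. Boglione, A. Henneman, and P.J. Mulders, Phys. Rev. Lett.
{\bf 85}, 712 (2000).

\bibitem{KS} Z.-B. Kang and J. Soffer, arXiv:1003.4913.

\bibitem{BS} M. Burkardt and G. Schnell, arXiv:hep-ph/0510249.

\bibitem{Burkardt} M. Burkardt, Phys. Rev. D {\bf 69}, 057501 (2004), arXiv:hep-ph/0311013.

\bibitem{RS} I.Z. Rothstein and I.W. Stewart, JHEP {\bf 08}, 025 (2016).

\bibitem{JMY} X. Ji, J.-P. Ma, and F. Yuan, Nucl. Phys. B {\bf 652}, 383 (2003).

\bibitem{DMW} Yu.L. Dokshitzer, G. Marchesini, and B.R. Webber, Nucl. Phys. B {\bf 469}, 93
(1996).

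\bibitem{PronkoStroganov} G.P. Pron'ko and Yu.G. Stroganov, Sov. Phys. JETP {\bf 45}, 1075
(1977).

\bibitem{Anselmino} M. Anselmino, M. Boglione, U. D'Alesio, A. Kotzinian, F. Murgia, and
A. Prokudin, Phys. Rev. D {\bf 71}, 074006 (2005).

\end{thebibliography}

\end{document}
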